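\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[ruled]{algorithm2e}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Massively Parallel Community Recovery in Near-Linear Space:\\ A Staircase of Round Complexities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Stochastic Block Model (SBM) is the standard test case for graph clustering, and the Massively Parallel Computation (MPC) model is the standard abstraction of computing on many machines. We ask how many rounds it takes to recover two communities when each machine has strongly sublinear memory and the total space is near-linear. Let $n$ be the number of vertices, $d$ the average degree and $\theta$ the bias of an edge. For constant $d$, weak recovery is possible exactly when $d\theta^2>1$, and methods based on power iteration need about $\log n$ rounds.

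We show that this threshold is the first of an infinite sequence. For every fixed $j\ge1$, if $d\theta^{2^j}>1$, then weak recovery takes $O((\log n/\log\log n)^{1/j})$ rounds. The same algorithm gives exact recovery down to the sharp information-theoretic threshold in $(\log n)^{O(1/\log\log\log n)}$ rounds. We prove matching unconditional lower bounds for \emph{path-based} algorithms, which build their estimates by joining and summing over paths selected independently of the input. In this class, with total space $T$ times the input size, the round complexity is $\Theta((\log n/\log T)^{1/j})$ when $d\theta^{2^j}>1>d\theta^{2^{j+1}}$ and $\operatorname{polylog} n\le T\le e^{\sqrt{\log n}}$. Thus the exponent of $\log n$ drops from $1$ to $\frac12,\frac13,\dots$ as $d\theta^4,d\theta^8,\dots$ cross $1$.
\end{abstract}

\section{Introduction}

The goal of graph clustering is to find groups of vertices that are better connected to each other than to the rest of the graph. The \emph{stochastic block model (SBM)} makes this goal precise. Each of $n$ vertices receives an independent uniform label $x_v\in\{\pm1\}$. Given the labels, each pair of vertices is an edge independently, with probability $p$ if the labels agree and $q<p$ otherwise. We write
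\[
p=\frac{d(1+\theta)}{n},\qquad q=\frac{d(1-\theta)}{n},\qquad \Lambda=d\theta^2,\qquad m=\frac{nd}{2},
\]
and call the resulting distribution SBM$(n,d,\theta)$. \emph{Weak recovery} asks for $\hat x\in\{\pm1\}^n$ with $|\ip{\hat x,x}|=\Omega(n)$, and \emph{exact recovery} asks for $\hat x=\pm x$.

For a single machine both tasks are well understood (see \cite{Abbe18}). For constant $d$, weak recovery is possible exactly above the Kesten--Stigum threshold $\Lambda=1$ \cite{Mas14,MNS15,MNS18}. For $p=\beta_1\log n/n$ and $q=\beta_2\log n/n$, the threshold for exact recovery is $\sqrt{\beta_1}-\sqrt{\beta_2}=\sqrt2$ \cite{ABH16,MNS16}.

We study these tasks in the massively parallel computation (MPC) model \cite{KSV10,GSZ11,BKS13}. The edges are spread over machines with $s$ words of memory each, and the machines communicate in synchronous rounds. One would like few rounds, local space $s=n^\delta$ for a small constant $\delta$, and total space $\tilde O(m)$, where $\tilde O$ hides factors polylogarithmic in $n$.

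Cohen-Addad, Mallmann-Trenn and Saulpic \cite{CMS22} obtained a constant number of rounds polynomially far above the threshold. Li, Peng and Zhu \cite{LPZ23} came within a polylogarithmic factor of the exact recovery threshold, using $O(\log n\log_s n)$ rounds and $\tilde O(m)$ total space. The method of Wang, Zhou and So \cite{WZS20} reaches the sharp threshold with $O(\log n/\log\log n)$ iterations, each dominated by a sparse matrix--vector product. These last two algorithms multiply by the adjacency matrix once per step, and the signal-to-noise ratio must grow by a factor of about $n$. Repeated squaring would be faster, but the powers of the matrix do not fit in $\tilde O(m)$ space.

Li, Peng and Zhu asked for round-efficient algorithms at the sequential threshold, and for good tradeoffs between rounds, space and the SBM parameters. In this paper we ask \emph{what this tradeoff is, and in particular when power iteration can be beaten without extra total space}.

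\subsection{Our Results}

Throughout, $\gamma\in(0,\frac12]$ is a constant on which all hidden constants may depend, and $n$ is large. ``With high probability'' means with probability $1-o(1)$. Our algorithms know $d$ and $\theta$, and they work for every local space $s\ge\log^3n$. For $s=n^\delta$ the factor $\log_s n$ below is a constant.

\begin{theorem}\label{thm:weak}
There is a constant $C=C(\gamma)$ with the following property. Let $d\ge1+\gamma$, and let $j\ge1$ be an integer with $2^j=o(\log\log n)$ and
\[
d\theta^{2^j}\ge d^{\gamma}.
\]
Let $\log^Cn\le T\le n$. Then there is an MPC algorithm with total space $mT$ that achieves weak recovery in SBM$(n,d,\theta)$ with high probability, in
\[
O\Big(\Big(2^j\Big(\frac{\log n}{\log (dT)}\Big)^{1/j}+\log\log n\Big)\log_sn\Big)\quad\text{rounds}.
\]
\end{theorem}

For constant $d$ and $\theta$ the hypothesis is simply $d\theta^{2^j}>1$. So with near-linear total space, the case $j=1$ reaches the Kesten--Stigum threshold, $O(\sqrt{\log n})$ rounds suffice once $d\theta^4>1$, and $O(\sqrt[3]{\log n})$ rounds suffice once $d\theta^8>1$. At the exact recovery threshold $j$ can grow with $n$.

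\begin{theorem}\label{thm:exact}
Let $p=\beta_1\log n/n$ and $q=\beta_2\log n/n$ for positive constants with $\sqrt{\beta_1}-\sqrt{\beta_2}>\sqrt2$. There is an MPC algorithm with total space $\tilde O(m)$ that achieves exact recovery with high probability in $(\log n)^{(1+o(1))/\log_2\log\log n}\cdot\log_sn$ rounds.
\end{theorem}

Our main result is that these bounds are the right ones for a natural class of algorithms. No super-constant round lower bound is known for an explicit problem against all MPC algorithms with $s=n^\delta$, and there is a circuit-complexity barrier to proving one \cite{RVW18}. We therefore restrict the messages, in the spirit of the tuple-based model of \cite{BKS13}.

A \emph{path-based} algorithm (Definition~\ref{def:path}) stores sums over self-avoiding paths, grouped by their endpoints. In one round a machine may concatenate any number of the paths it receives. Which paths are kept and where they are sent is arbitrary, but it may not depend on the input graph. The algorithm estimates $x_ux_v$ by any polynomial $f$ supported on its paths from $u$ to $v$. As in the low-degree framework \cite{SW22,SW25}, we measure $f$ by
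\[
\Corr(f)=|\E[f\,x_ux_v]|\big/\sqrt{\E[f^2]}.
\]

\begin{theorem}\label{thm:lower}
There is a constant $c=c(\gamma)>0$ with the following property. Let $1+\gamma\le d\le n^{1-\gamma}$, $\Lambda\ge1$ and $T\ge\log n$, and let $j\ge1$ be an integer with
\[
d\theta^{2^{j+1}}\le d^{-\gamma}.
\]
If a path-based algorithm has local space $n^{1-\gamma}$, total space $mT$, and
\[
1\le R\le c\,2^{-j}\Big(\frac{\log n}{\log(\Lambda T)}\Big)^{1/j}
\]
rounds, then each of its estimators satisfies $\Corr(f)\le n^{-3/8}$.
\end{theorem}

The lower bound is attained within the class, which gives the following characterization.

\begin{theorem}\label{thm:tight}
Fix $\delta\in(0,1)$ and a sufficiently large constant $C$. Let $R^*$ be the number of rounds that a path-based algorithm with local space $n^\delta$ and total space $mT$ needs in order to estimate $x_ux_v$, for given $u\ne v$, with correlation $\Omega(1)$.
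\begin{itemize}
\item[(i)] If $d,\theta,j$ are constants with $d\theta^{2^j}>1>d\theta^{2^{j+1}}$, and $\log^Cn\le T\le e^{\sqrt{\log n}}$, then $R^*=\Theta\big((\log n/\log T)^{1/j}\big)$.
\item[(ii)] In the setting of Theorem~\ref{thm:exact}, with $T=\log^Cn$, we have $R^*=(\log n)^{(1+o(1))/\log_2\log\log n}$.
\end{itemize}
\end{theorem}

We note two consequences for this class. First, total space matters greatly. With $T=n^{\varepsilon}$, $O(\log\log n)$ rounds suffice (Proposition~\ref{prop:match}), while in case (i) near-linear space forces $(\log n)^{\Omega(1)}$ rounds. Second, power iteration is optimal when the signal is weak. If $\Lambda$ and $T$ are polylogarithmic and $d\theta^4\le d^{-\gamma}$, then $\Omega(\log n/\log\log n)$ rounds are necessary at every density $d\le n^{1-\gamma}$. The proof also gives a lower bound for finding short paths in random graphs (Corollary~\ref{cor:paths}).

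Our results have two limitations. We treat two communities, whereas \cite{LPZ23} treats any number. Also, Theorems~\ref{thm:weak} and~\ref{thm:exact} hold in the ordinary MPC model, but the lower bounds hold only for path-based algorithms. They do not cover algorithms that select paths adaptively or encode them in other ways.

\subsection{Our Techniques}

The algorithm splits off $O(\log n)$ disjoint layers of vertices and multiplies the blocks of the centered adjacency matrix between consecutive layers. Ignoring logarithmic factors, each block multiplies the number of walks by $d$ and the signal-to-noise ratio by $d\theta^2$. A product of $2b$ blocks is too large to store. However, if its two end layers are thinned by a factor $d^b$, then it has linear size, and it can be computed in $b$ steps by growing from both ends and joining in the middle. The product then acts as a single block of degree $d^b$ and bias $\theta^{2b}$, so its gain is $(d\theta^4)^b$. We apply this idea recursively. Every level shortens the chain by a factor $2b$ and replaces $\theta$ by $\theta^2$ in the gain. With $j-1$ levels we need $d\theta^{2^j}>1$ and about $(\log n)^{1/j}$ steps. When $d$ is small, we connect consecutive layers through short paths in the rest of the graph, so that splitting into layers does not move the threshold.

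The lower bound shows that the loss at each level cannot be avoided. Let $\varphi_\ell(u,v)$ be the fraction of all possible paths of length $\ell$ from $u$ to $v$ that the algorithm keeps. The space bound says that the average of $\varphi_\ell$ is at most about $d^{-\ell}$. If we also know that $\varphi_\ell\lesssim z^{-\ell}$ everywhere, then the $L^2$ norm of $\varphi_\ell$ is at most about $(dz)^{-\ell/2}$. The key step is that for an $R$-round algorithm this $L^2$ bound implies an $L^\infty$ bound with the same rate, at the price of raising the hidden factor to the power $O(R)$. Starting from $z=1$ and repeating, we obtain $z=d^{1/2},d^{3/4},\dots$. After $j$ repetitions the hidden factor is $T^{O(R)^j}$. If $z$ now exceeds $\Lambda$, recovery requires this factor to be polynomial in $n$.

\subsection{Related Work}

Several ingredients of our algorithm are known. Estimators based on self-avoiding paths are due to Massouli\'e \cite{Mas14} and Hopkins and Steurer \cite{HS17}, and the second moment computation in Section~\ref{sec:match} follows the latter. Sohn and Wein \cite{SW25} showed that no low-degree polynomial improves on their threshold. Power iteration with fresh edges in every step appears in \cite{FPV15}. Shortcutting paths through a sampled set of vertices goes back to Ullman and Yannakakis \cite{UY91}. Our final clean-up step follows \cite{ABH16,MNS16}.

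The closest relative of our recursion is the spanner algorithm of Biswas et al.\ \cite{BDGMN21}. It alternates growth steps with contractions and loses a factor of about two in stretch at each contraction. Recent $\operatorname{poly}(\log\log n)$-round algorithms for constant-factor shortest paths use total space $m+n^{1+\Omega(1)}$ and at least one machine with near-linear memory \cite{DM24,CQ26}.

Beame, Koutris and Suciu \cite{BKS13} proved round lower bounds for tuple-based algorithms that are logarithmic in the length of a chain query. The conditional bounds of Ghaffari, Kuhn and Uitto \cite{GKU19} are logarithmic in the locality of the problem. At path length $\log n$, neither approach gives more than $\Omega(\log\log n)$. Our bounds are polynomial in the path length because they use the limit on total space. Our accounting by densities of path sets is similar in spirit to Rossman's pathset complexity \cite{Ros14}. We are not aware of earlier work in which the thresholds $d\theta^{2^j}=1$ govern the number of rounds.

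\section{Preliminaries}

Let $G\sim\mathrm{SBM}(n,d,\theta)$ have vertex set $V$ and adjacency matrix $A$. We write $M[U,U']$ for a submatrix, $|y|$ for the Euclidean norm and $\|M\|_F$ for the Frobenius norm. In expressions such as $\ip{y,x}$, the vector $x$ is restricted to the appropriate index set. A \emph{path} is a directed self-avoiding path in the complete graph on $V$ with at least one edge.

For a set $H$ of pairs let $A_H=\prod_{e\in H}A_e$, and let $\partial H$ be the set of vertices of odd degree in $H$. Expanding the edge probabilities gives, for every $U\subseteq V$,
\begin{equation}\label{eq:sub}
\E\Big[A_H\prod_{v\in U}x_v\Big]=\Big(\frac dn\Big)^{|H|}\sum_{F\subseteq H:\ \partial F=U}\theta^{|F|}.
\end{equation}
We put $\mu_0=d\theta/n$ and $\alpha=2^{1-j}$.

\medskip\noindent\textbf{The MPC model.} A word has $O(\log n)$ bits, and in one round a machine sends and receives $O(s)$ words. Sorting, prefix sums and making copies take $O(\log_sn)$ rounds, with total space linear in the input and the output \cite{GSZ11,ASSWZ18}. Hence so does joining two lists on a common key: sort by the key, allocate space by prefix sums, and copy.

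A product of sparse matrices is a join followed by sorting and adding. It takes $O(\log_sn)$ rounds, and space proportional to the number of nonzero input entries and nonzero elementary products. Many products can be computed at once. Our matrix entries occupy $O(\log^2n)$ words, which costs a polylogarithmic factor in space and, as $s\ge\log^3n$, a constant factor in rounds.

\medskip\noindent\textbf{Path-based algorithms.} Paths with the same endpoints can be summed into one matrix entry, and the entry needs storage only if one of these paths is present. So we define $\load(\cP)$, for a set $\cP$ of paths, as the expected number of ordered pairs $(u,v)$ such that $G$ contains a path of $\cP$ from $u$ to $v$.

\begin{definition}\label{def:path}
An $R$-round \emph{path-based algorithm} with local space $s$ and total space $mT$ consists of sets of paths $\cF_0\subseteq\dots\subseteq\cF_R$ and, for each round $t$ and each of at most $n^3$ machines $M$, a set $\cF_{t,M}\subseteq\cF_{t-1}$. These sets do not depend on $G$ or $x$, and they satisfy the following.
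\begin{itemize}
\item $\cF_0$ consists of all paths of length one.
\item Every path in $\cF_t\setminus\cF_{t-1}$ is a concatenation of paths from a single set $\cF_{t,M}$.
\item $\load(\cF_{t,M})\le s$ for all $t,M$, and $\load(\cF_R)\le mT$.
\end{itemize}
An \emph{estimator} of $x_ux_v$ is a real polynomial in the entries of $A$ in which every monomial uses only edges of a single path in $\cF_R$ from $u$ to $v$.
\end{definition}

For a randomized algorithm we fix the random bits. A product of two stored matrices takes one round, in which machine $(u,w,v)$ receives the paths from $u$ to $w$ and from $w$ to $v$. The class therefore contains the self-avoiding versions of power iteration and repeated squaring, with arbitrary weights, centering, and random sampling of rows, columns or entries. Multiplications are free of charge.

\section{Implementing Long Matrix Products in the $s$-space MPC Model}\label{sec:plan}

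In this section we choose the layer sizes and the order of the multiplications. Both depend on a number $D$, which will bound the average degree between two layers of full size.

\medskip\noindent\textbf{Layer sizes.} Let $g\ge1$ and $b,K\ge2$ be integers. Put $\ell_i=g(2b)^i$ for $0\le i<j$, and $L=K\ell_{j-1}$. Layer $t$ will be thinned by the factor $D^{h_t}$, where $h_0=h_L=0$ and
\[
h_t=\sum_{i=1}^{j-1}g\,b^i\cdot\mathbf 1[\ell_i\text{ divides }t]\qquad(0<t<L).
\]
Let $\eta=\sum_{i=1}^{j-1}gb^i$.

\begin{lemma}\label{lem:sums}
For $1\le c\le L$, both $h_1+\dots+h_c$ and $h_{L-c}+\dots+h_{L-1}$ are at most $(1-\alpha)c$. For $c\ge0$, any $c+1$ consecutive values $h_t$ sum to at most $(1-\alpha)c+\eta$.
\end{lemma}
\begin{proof}
The first two ranges contain at most $c/\ell_i$ multiples of $\ell_i$, and the third contains at most $c/\ell_i+1$. Moreover $\sum_{i=1}^{j-1}gb^i/\ell_i=\sum_{i=1}^{j-1}2^{-i}=1-\alpha$.
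\end{proof}

\noindent\textbf{Order of multiplication.} An interval $I=[a,c]$ stands for the product of the blocks from layer $a$ to layer $c$. Its length is $|I|=c-a$, and its \emph{excess} is $e(I)=|I|-\sum_{t=a}^ch_t$. The product will have about $nD^{e(I)}$ nonzero entries.

\begin{lemma}\label{lem:plan}
There is a family $\mathcal I$ of at most $2L$ intervals, each of excess at most $g$, such that:
\begin{itemize}
\item[(i)] starting from the unit intervals, $\mathcal I$ can be built in $\lceil\log_2g\rceil+jb$ parallel stages, each of which joins pairs of adjacent members;
\item[(ii)] $[0,L]$ is a concatenation of at most $K+4bj$ members of $\mathcal I$.
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{segment of level $i$} is an interval between consecutive multiples of $\ell_i$. It is \emph{inner} if it contains neither $0$ nor $L$. We build all segments of level $0$ by balanced binary joining. The intervals involved have length, and hence excess, at most $g$.

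For $i=1,\dots,j-1$ we build every inner segment of level $i$ from its $2b$ segments of level $i-1$. We start at each of the two ends and append one segment at a time until we have $b$ of them. Then we join the two halves. This takes $b$ stages.

To bound the excess, let $I$ be an interval built in this step. Its endpoints are multiples of $\ell_{i-1}$, so the levels $1,\dots,i-1$ contribute at least $(1-2^{1-i})|I|$ to $\sum_{t\in I}h_t$. If $I$ consists of $c\le b$ segments of level $i-1$, then one endpoint is a multiple of $\ell_i$, and
\[
e(I)\le2^{1-i}c\,\ell_{i-1}-gb^i=gb^{i-1}(c-b)\le0.
\]
If $I$ is the whole segment, then both endpoints are multiples of $\ell_i$, and $e(I)\le2^{1-i}\ell_i-2gb^i=0$. The intervals form a binary forest with $L$ leaves, so there are at most $2L$ of them.

For (ii), cut $[0,L]$ into $K$ segments of level $j-1$. Replace the first and the last by their $2b$ segments of the next lower level, and repeat this down to level $0$.
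\end{proof}

\noindent\textbf{Choice of parameters.} Suppose that $1+\gamma\le D\le n$, $2\le T\le n$ and $2^j=O(\log D)$. Set
\[
g=\max\Big\{1,\Big\lfloor\frac{\log T}{2\log D}\Big\rfloor\Big\},\qquad X=\frac{\log n}{20\,g\log D}.
\]
If $X\ge2^j$, let $b=\lfloor X^{1/j}\rfloor$. Otherwise let $b=2$ and use $1$ in place of $j$, also in the definition of $\alpha$. This is allowed because the hypothesis of Theorem~\ref{thm:weak} for $j$ implies the one for $1$. Finally let $K=2+\lceil80X/(\gamma b^{j-1})\rceil$.

\begin{lemma}\label{lem:param}
We have $D^g\le D\sqrt T$, $D^\eta\le n^{1/10}$, $D^{\gamma\alpha L/4}\ge n$ and $L=O(\log n)$. In terms of the original $j$,
\[
\lceil\log_2g\rceil+K+5bj=O\big(2^j(\log n/\log(DT))^{1/j}+\log\log n\big).
\]
\end{lemma}
\begin{proof}
The first bound is immediate. If $j=1$ then $\eta=0$, and otherwise $\eta\le2gb^{j-1}\le2gX$. This gives the second bound. The third follows from $\alpha L=Kgb^{j-1}\ge80gX/\gamma$. Next, $L=O(g+2^jgX)=O(\log n)$. Finally, $g\log D\ge\frac15\log(DT)$, so $X\le\log n/\log(DT)$. If $X\ge2^j$, then $b\ge X^{1/j}/2$, so $K$ and $bj$ are $O(2^jX^{1/j})$. Otherwise they are $O(2^j)$.
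\end{proof}

\section{The Algorithm Based on Thinned Layers}

In this section we prove Theorems~\ref{thm:weak} and~\ref{thm:exact}. Until Section~\ref{sec:exact} we assume the hypotheses of Theorem~\ref{thm:weak}. They imply $\Lambda\ge d^\gamma\ge(1+\gamma)^\gamma>1$.

\subsection{A Sequential Algorithm Based on Layer Products}

To center $A$ while keeping it sparse, we subtract a random matrix. Let $A'$ be symmetric with independent Poisson$(d/n)$ entries above the diagonal, and let $B=A-A'$. Put $\nu=3d/n$. Given $x$, the entries $B_{uw}$ for distinct pairs $\{u,w\}$ are independent, and
\[
\E[B_{uw}\mid x]=\mu_0x_ux_w,\qquad\Var(B_{uw}\mid x)\le\nu,\qquad\E[A_{uw}+A'_{uw}\mid x]\le\nu.
\]

Let $D_0=(\log n)^{10/\gamma}$. In the \emph{dense case} $d\ge D_0$, set $r=0$ and $\rho=1$. In the \emph{sparse case} $d<D_0$, let $r=O(\log\log n)$ be the least integer with $d^r\ge D_0$, and set $\rho=r+2$. Let
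\[
N=\lfloor n/\log^2n\rfloor,\qquad D=9d^\rho N/n.
\]
Since $d^\rho\ge D_0$, we have $d^{\rho(1-\gamma/2)}\le D\le d^\rho$. We apply Section~\ref{sec:plan} with this $D$. Fix disjoint layers $U_0,\dots,U_L\subseteq V$ with
\[
|U_0|=\lceil\log n\rceil,\qquad|U_t|=N_t:=\lceil ND^{-h_t}\rceil\quad(1\le t\le L).
\]
Let $W$ be the set of the remaining $n-O(n/\log n)$ vertices.

In the dense case, let $W_1=W_2=W$, let $S$ be the identity matrix on $W$, and let $M_t=B[U_{t-1},U_t]$. In the sparse case, split $W$ into halves $W_1$ and $W_2$. For $u\in W_1$ and $w\in W_2$ let $S_{uw}$ be the number of paths of length $r$ from $u$ to $w$ in $G[W]$, and let
\[
M_t=B[U_{t-1},W_1]\;S\;B[W_2,U_t].
\]
In both cases $M_t$ counts signed walks of length $\rho$. Given $x$ and $G[W]$, the matrices $M_1,\dots,M_L$ and $B[U_L,W_1]$ are independent, since they use disjoint sets of pairs. The constant $c_0$ below comes from Lemma~\ref{lem:output}.

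\begin{algorithm}[h]
\caption{\textsc{LayerProduct}$(G,d,\theta,j,T)$}
\begin{algorithmic}[1]
\STATE Compute $Z=M_1M_2\cdots M_L\;B[U_L,W_1]\;S$.
\STATE Let $z$ be a row of $Z$ of largest norm. Extend it by zeros to $V$ and scale it to $|z|^2=n$.
\STATE Let $\tilde z$ be $z$ with all entries clipped to $[-\tau,\tau]$, where $\tau=2/c_0$.
\STATE Output independent signs $\hat x_v$ with means $\tilde z_v/\tau$.
\end{algorithmic}
\end{algorithm}

\subsubsection{Analysis of \textsc{LayerProduct}}

We first collect what we need to know about $S$.

\begin{lemma}\label{lem:S}
There is a constant $\kappa_0$ such that, with high probability,
\[
x^\top Sx\ge n(d\theta)^r/5,\qquad|Sx|^2,\ |S^\top x|^2\le\kappa_0\,n(d\theta)^{2r},\qquad\|S\|_F^2\le nd^r.
\]
\end{lemma}
\begin{proof}
The dense case is trivial. In the sparse case, each of the four quantities is a sum of terms $A_H$, possibly multiplied by labels of vertices of $H$. Here $H$ is one path of length $r$, or the union of two such paths with a common endpoint. Among at most $4r+4$ vertex positions there are at most $(4r+4)^{4r+4}=n^{o(1)}$ patterns of coincidences. Also $(2d)^{4r}=n^{o(1)}$.

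We start with the expectations. By \eqref{eq:sub}, $\E[x^\top Sx]=(1-o(1))n(d\theta)^r/4$. In the other three sums, the terms in which $H$ contains a cycle contribute $n^{o(1)}$, because such an $H$ has at least as many edges as vertices. Two paths with a common endpoint form a tree only if they share their first $i$ edges from that endpoint and are disjoint afterwards. For $\|S\|_F^2$ this forces $i=r$, so $\E\|S\|_F^2=(1+o(1))nd^r/4$. For $|Sx|^2$ and $|S^\top x|^2$ the trees contribute at most
\[
\sum_{i=0}^rn\,d^{2r-i}\theta^{2(r-i)}=n(d\theta)^{2r}\sum_{i=0}^r\Lambda^{-i}=O\big(n(d\theta)^{2r}\big).
\]

Terms on disjoint vertex sets are independent. If $H$ and $H'$ share a vertex, the covariance of their terms is at most $2(2d/n)^{|H\cup H'|}$, and $H\cup H'$ has at most $|H\cup H'|+1$ vertices. So each variance is at most $n^{1+o(1)}$. Since $d\theta\ge1$, Chebyshev's inequality finishes the proof.
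\end{proof}

From now on we condition on $x$ and on a graph $G[W]$ that satisfies Lemma~\ref{lem:S}. Let $\mu=\mu_0$ in the dense case and $\mu=\mu_0^2\,x^\top Sx$ in the sparse case. The next lemma describes one step.

\begin{lemma}\label{lem:step}
There is a constant $\kappa\ge1$ such that, with $\lambda_t=\Lambda^\rho N_t/(2\kappa n)$, every $y\in\mathbb R^{U_{t-1}}$ satisfies
\begin{align*}
\E\ip{M_t^\top y,x}&=\mu N_t\ip{y,x},\\
\Var\ip{M_t^\top y,x}&\le(\mu N_t)^2\big(\kappa\ip{y,x}^2/N_t+(\kappa+1/\lambda_t)|y|^2\big),\\
\E|M_t^\top y|^2&\le(\mu N_t)^2\big(2\kappa\ip{y,x}^2/N_t+|y|^2/\lambda_t\big).
\end{align*}
\end{lemma}
\begin{proof}
We show that for every $w\in\mathbb R^{U_t}$ we have $\E[y^\top M_tw]=\mu\ip{y,x}\ip{w,x}$ and
\begin{equation}\label{eq:var}
\Var(y^\top M_tw)\le\kappa\mu^2\Big(\frac n{\Lambda^\rho}|y|^2|w|^2+|y|^2\ip{w,x}^2+\ip{y,x}^2|w|^2\Big).
\end{equation}
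The first two claims follow by taking $w=x$. The third follows by summing over the standard basis vectors $w$ and using $\Lambda^\rho\le n$.

In the dense case the variance is at most $\nu|y|^2|w|^2$, and $\nu/\mu_0^2=3n/\Lambda$. In the sparse case write
\[
B[U_{t-1},W_1]^\top y=\mu_0\ip{y,x}x+\zeta,\qquad B[W_2,U_t]\,w=\mu_0\ip{w,x}x+\zeta'.
\]
All coordinates of $\zeta$ and $\zeta'$ are independent and centered, with variances at most $\nu|y|^2$ and $\nu|w|^2$ respectively. This gives the mean, and it bounds the variance by
\[
\nu^2\|S\|_F^2|y|^2|w|^2+\nu\mu_0^2|Sx|^2|y|^2\ip{w,x}^2+\nu\mu_0^2|S^\top x|^2\ip{y,x}^2|w|^2.
\]
By Lemma~\ref{lem:S}, the three coefficients divided by $\mu^2$ are $O(n/\Lambda^{r+2})$, $O(1/\Lambda)$ and $O(1/\Lambda)$. This proves \eqref{eq:var}.
\end{proof}

We think of $\lambda_t$ as the gain of step $t$. The gain of a step into a full layer is $\Gamma=\Lambda^\rho N/(2\kappa n)=D\theta^{2\rho}/(18\kappa)$, and $\lambda_t\ge\Gamma D^{-h_t}$. Put $\Delta=\Gamma/D^{1-\alpha}$. The hypothesis of Theorem~\ref{thm:weak} says that $\theta^2\ge d^{(\gamma-1)\alpha}$. Moreover $d^{\rho\gamma\alpha/4}\ge(\log n)^{2\alpha}\to\infty$, because $2^j=o(\log\log n)$. Hence
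\[
\Delta=\frac{D^\alpha\theta^{2\rho}}{18\kappa}\ge\frac{d^{\rho\gamma\alpha/2}}{18\kappa}\ge d^{\rho\gamma\alpha/4}\ge D^{\gamma\alpha/4}.
\]
In particular $\Delta\ge2$, and $\Delta^L\ge n$ by Lemma~\ref{lem:param}. Write $\lambda_{a,c}=\prod_{t=a}^c\lambda_t$, where an empty product is $1$. For $1\le i\le t\le L$, Lemmas~\ref{lem:sums} and~\ref{lem:param} give
\begin{equation}\label{eq:gains}
\lambda_{1,t}\ge\Delta^t,\qquad N_i\lambda_{i+1,t}\ge n^{3/4}\Delta^{t-i},\qquad N_i\lambda_{i+1,L}\ge N\Delta^{L-i},\qquad\lambda_t\ge n^{-1/10}.
\end{equation}
A single step may lose signal, but these bounds show that the whole chain does not.

\begin{lemma}\label{lem:chain}
For $y_0\in\mathbb R^{U_0}$ let $y_t=M_t^\top y_{t-1}$ and $\sigma_t=\prod_{i=1}^t\mu N_i$. Then $\ip{y_L,x}/\sigma_L$ has mean $\ip{y_0,x}$ and variance $O(|y_0|^2)$. If $y_0$ is a standard basis vector, then $\E|y_L|^2=O(\sigma_L^2/N)$.
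\end{lemma}
\begin{proof}
Let $a_t=\E\ip{y_t,x}^2/\sigma_t^2$ and $b_t=\E|y_t|^2/\sigma_t^2$. By Lemma~\ref{lem:step}, $\ip{y_t,x}/\sigma_t$ is a martingale, so $a_t$ is nondecreasing. The lemma also gives
\[
a_t-a_{t-1}\le\kappa a_L/N_t+(\kappa+1/\lambda_t)\,b_{t-1},\qquad b_t\le2\kappa a_L/N_t+b_{t-1}/\lambda_t.
\]
Unrolling the second inequality, we get
\begin{equation}\label{eq:b}
b_t\le\frac{b_0}{\lambda_{1,t}}+2\kappa a_L\sum_{i=1}^t\frac1{N_i\lambda_{i+1,t}}\le\frac{b_0}{\lambda_{1,t}}+4\kappa a_Ln^{-3/4}.
\end{equation}
We substitute this into the first inequality and sum over $t$. By \eqref{eq:gains} and $L=O(\log n)$,
\[
a_L-a_0\le b_0\sum_{t=1}^L\Big(\frac\kappa{\lambda_{1,t-1}}+\frac1{\lambda_{1,t}}\Big)+n^{-1/2}a_L=O(b_0)+n^{-1/2}a_L.
\]
Since $a_0\le|U_0|\,b_0$, the variance $a_L-a_0$ is $O(b_0)$. For a basis vector we obtain $a_L=O(1)$. The first bound in \eqref{eq:b} and the third bound in \eqref{eq:gains} then give $b_L\le\Delta^{-L}+O(1/N)=O(1/N)$.
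\end{proof}

\begin{lemma}\label{lem:output}
There is a constant $c_0>0$ such that, with high probability, $|\ip{z,x}|\ge c_0n$ and $|\ip{\hat x,x}|\ge c_0^2n/5$.
\end{lemma}
\begin{proof}
Let $v=S^\top x$. By Lemma~\ref{lem:S}, $\ip{v,x}\ge|v|\sqrt n/(5\sqrt{\kappa_0})$ and $|v|^2\ge n(d\theta)^{2r}/25$. For $u\in U_0$, run Lemma~\ref{lem:chain} from the basis vector of $u$, and let $\xi_u=\ip{y_L,x}/\sigma_L$. Row $u$ of $Z$ equals $\mu_0\sigma_L(\xi_uv+w_u)$, where $w_u$ comes from the centered part of $B[U_L,W_1]$. Therefore
\[
\frac{\E|w_u|^2}{|v|^2}\le\frac{\nu\,\E|y_L|^2\,\|S\|_F^2}{\mu_0^2\sigma_L^2|v|^2}=O\Big(\frac n{N\Lambda^{r+1}}\Big)=O(\log^{-8}n),
\]
because $\Lambda^{r+1}\ge d^{\gamma(r+1)}\ge D_0^\gamma$. So with high probability $|w_u|\le|v|/\log n$ for all $u\in U_0$.

Next apply Lemma~\ref{lem:chain} with $y_0$ equal to $x$ on $U_0$. It shows that $\sum_ux_u\xi_u$ has mean $|U_0|$ and variance $O(|U_0|)$. So with high probability some $|\xi_u|$ is at least $1/2$. The row of largest norm then has $|\xi_u|\ge1/2-o(1)$, and thus $z/|z|$ is within $o(1)$ of $\pm v/|v|$. This proves the first claim with $c_0=1/(6\sqrt{\kappa_0})$.

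Clipping changes $\ip{z,x}$ by at most $\sum_uz_u^2/\tau=c_0n/2$. So the conditional mean of $\ip{\hat x,x}$ is at least $c_0^2n/4$ in absolute value, and its conditional variance is at most $n$.
\end{proof}

\subsection{Implementation in the $s$-space MPC model}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:weak}}]
Correctness is Lemma~\ref{lem:output}. We count steps of $O(\log_sn)$ rounds each.

The machines generate $A'$ by drawing Poisson numbers of uniformly random pairs. In the sparse case they list the paths of length at most $r$ in $G[W]$ by $r$ joins, and add them up to obtain $S$. Since $d^r\le D_0^2$, these lists have expected size $\tilde O(n)$. The machines then form $M_1,\dots,M_L$, which takes $\tilde O(m)$ expected space.

Next they compute the product $M_I=M_{a+1}\cdots M_c$ for every $I=[a,c]\in\mathcal I$, following the stages of Lemma~\ref{lem:plan}(i). To bound the space, define $\bar M_t$ and $\bar M_I$ in the same way with $A+A'$ in place of $B$. The number of elementary products needed for $M_I$ is at most the sum of the entries of $\bar M_I$. The entries of $S$ are nonnegative integers, so their sum is at most $\|S\|_F^2$. Hence each entry of $\bar M_t$ has conditional mean at most $9d^\rho/n=D/N$. By independence, the sum of the entries of $\bar M_I$ has conditional mean at most
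\[
\Big(\frac DN\Big)^{|I|}\prod_{t\in I}|U_t|\le2ND^{e(I)}\le2ND\sqrt T=\tilde O(m\sqrt T).
\]
Here the factor $2$ accounts for rounding the layer sizes, as $ND^{-h_t}\ge n^{3/4}$.

Finally the machines compute $Z$ from left to right. They multiply by the matrices $M_I$ of Lemma~\ref{lem:plan}(ii), then by $B[U_L,W_1]$ and by $S$. The running product has only $\lceil\log n\rceil$ rows, so this costs one more logarithmic factor in space. The last three lines of \textsc{LayerProduct} need only sums and broadcasts.

With high probability all matrix entries are integers of absolute value $n^{O(L\rho)}$, so they fit in $O(\log^2n)$ words. The expected total space is $\tilde O(m\sqrt T)$. If $C$ is large, Markov's inequality bounds the total space by $mT$ with high probability. The number of steps is $O(r)$ plus the quantity bounded in Lemma~\ref{lem:param}. Since $D\ge\sqrt d$, this gives the stated round complexity.
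\end{proof}

\subsection{From Weak Recovery to Exact Recovery}\label{sec:exact}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}}]
Here $d=\Theta(\log n)$ and $\theta$ is a constant. Choose a constant $k\ge5$ with $(1-2/k)(\sqrt{\beta_1}-\sqrt{\beta_2})^2>2$, and split $V$ into parts $V_1,\dots,V_k$ of nearly equal size. For each $i$ in parallel, let $Y$ be the next part in cyclic order, let $Y_i'=V\setminus(V_i\cup Y)$, and do the following.

First, apply Theorem~\ref{thm:weak} to $G[Y]$ with
\[
\gamma=\tfrac12,\qquad T=\log^Cn,\qquad j=\lfloor\log_2(\log\log n/\log\log\log n)\rfloor.
\]
Its hypothesis holds because $\theta^{2^j}=(\log n)^{-o(1)}$, and it takes the number of rounds that we claim. We obtain $y\in\{\pm1\}^Y$ with $|\ip{y,x}|=\Omega(n)$. Suppose that $\ip{y,x}>0$; the other case only flips all signs below.

Second, for $w\in Y_i'$ let $\tilde x_w$ be the sign of $\sum_{u\in Y}(A_{uw}-d/n)y_u$. Given $x$ and $y$, this sum has mean $\mu_0\ip{y,x}x_w=\Omega(\log n)\,x_w$ and variance $O(\log n)$. So with high probability $\tilde x$ has $o(n)$ errors.

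Third, for $v\in V_i$ let $\hat x_v$ be the sign of $\sum_{w\in Y_i'}A_{vw}\tilde x_w$. These edges have not been used for this $i$. Let $p_{vw}\in\{p,q\}$ be their probabilities given $x$, and let $t=\frac12\log(p/q)$. With high probability each label occurs $(\frac12+o(1))|Y_i'|$ times in $Y_i'$. Conditionally on $x$ and $\tilde x$, the Chernoff bound gives
\[
\Pr[\hat x_v\ne x_v]\le\exp\Big(\sum_{w\in Y_i'}p_{vw}\big(e^{-tx_v\tilde x_w}-1\big)\Big)=\exp\Big(-\frac{|Y_i'|}2(\sqrt p-\sqrt q)^2+o(\log n)\Big)=o(1/n).
\]
So all of $V_i$ is labeled correctly with high probability.

It remains to make the $k$ global signs agree. The set $Y_i'\cap Y_1'$ has $\Omega(n)$ vertices. We flip the labels of $V_i$ if the vectors $\tilde x$ of runs $i$ and $1$ disagree on most of this set. All steps after the first take $O(\log_sn)$ rounds and $\tilde O(m)$ space.
\end{proof}

\section{The Lower Bound Based on Path Densities}

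In this section we prove Theorems~\ref{thm:lower} and~\ref{thm:tight}. A \emph{kernel} is a function $K:V\times V\to[0,\infty)$. Norms of kernels, and of their rows and columns, are taken with respect to the uniform probability measure. The product of two kernels is $(KK')(u,v)=\frac1n\sum_wK(u,w)K'(w,v)$. Let $\row(K)$ be the largest $L^2$ norm of a row or column of $K$. By the Cauchy--Schwarz inequality, for $i\ge2$,
\begin{equation}\label{eq:cs}
\|KK'\|_2\le\|K\|_2\|K'\|_2,\qquad\row(K^i)\le\row(K)\|K\|_2^{i-1},\qquad\|K^i\|_\infty\le\row(K)^2\|K\|_2^{i-2}.
\end{equation}
For a set $\cP$ of paths, let $\varphi_\ell[\cP](u,v)\in[0,1]$ be the number of paths of length $\ell$ from $u$ to $v$ in $\cP$, divided by $n^{\ell-1}$. With this normalization, the density of the concatenations of two sets of paths is at most the product of their densities as kernels.

\subsection{From Space to Density}

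\begin{lemma}\label{lem:load}
Let $d\ge1$, $0\le\theta\le1$ and $\ell=O(\log n)$. Every set $\cP$ of paths satisfies
\[
\|\varphi_\ell[\cP]\|_1\le10(\ell+1)^3\cdot\frac{\load(\cP)}{n^2}\cdot\max\{1,n/d^\ell\}.
\]
\end{lemma}
\begin{proof}
Fix $u\ne v$, and let $Y$ be the number of paths of length $\ell$ from $u$ to $v$ in $G$. If $Y>0$, choose one of them uniformly at random. The law of $G$ is invariant under permutations of $V$, so the chosen path is uniform among all such paths of the complete graph. Hence $G$ contains a path of $\cP$ from $u$ to $v$ with probability at least $\varphi_\ell[\cP](u,v)\Pr[Y>0]$. It suffices to show that $\Pr[Y>0]\ge\min\{1,d^\ell/n\}/(10(\ell+1)^3)$.

By \eqref{eq:sub}, $\E Y\ge d^\ell/(2n)$. For the second moment, fix a path $P$ and consider a second path $P'$. Cut $P'$ at its vertices that lie on $P$, and call the pieces that are not edges of $P$ \emph{detours}. The list of detours determines $P'$. There are at most $(\ell+1)^{2c}n^{i_1+\dots+i_c-c}$ lists of $c$ detours with lengths $i_1,\dots,i_c$. For such a list, $P\cup P'$ has $2^c$ subgraphs with all degrees even, so $\E A_{P\cup P'}\le2^c(d/n)^{\ell+i_1+\dots+i_c}$. Since $i_1+\dots+i_c\le\ell$,
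\[
\E Y^2\le\E Y\Big(1+d^\ell\sum_{c\ge1}\Big(\frac{2(\ell+1)^3}n\Big)^c\Big)\le\E Y\Big(1+\frac{4(\ell+1)^3d^\ell}n\Big).
\]
The claim follows from $\Pr[Y>0]\ge(\E Y)^2/\E Y^2$.
\end{proof}

\subsection{Bounding the Total Weight of the Paths}

The following proposition is the core of the lower bound. The weight $z$ need not be related to $\theta$.

\begin{proposition}\label{prop:weight}
There is a constant $c=c(\gamma)>0$ with the following property. Let $1+\gamma\le d\le n^{1-\gamma}$, $0\le\theta\le1$, $T\ge\log n$, $j\ge1$ and $1\le z\le d^{1-(1+\gamma)2^{-j}}$. Consider a path-based algorithm with local space $n^{1-\gamma}$, total space $mT$ and $1\le R\le c\,2^{-j}(\log n/\log(zT))^{1/j}$ rounds. Then for all $u\ne v$,
\[
\sum_{P\in\cF_R\text{ from }u\text{ to }v}(z/n)^{|P|}\le n^{\gamma-1}.
\]
\end{proposition}

We first fix the parameters of the proof. Let $D=\min\{d,(2z)^4\}$. Then $D\ge1+\gamma$, and since $\gamma\le\frac12$ we still have $z\le D^{1-(1+\gamma)2^{-j}}$. Call a path \emph{short} if its length is at most $\ell^*=\lfloor\gamma\log n/\log D\rfloor$, and \emph{long} otherwise. Put
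\[
Q=DT\log^4n,\qquad\delta=\gamma^22^{-j-1},\qquad\varepsilon=n^{-\delta},\qquad k=\lceil8/\delta\rceil+1,\qquad H_i=Q^{2(2kR)^i}.
\]
We have $\log Q\le10\log(zT)$ and $2kR\le(40c/\gamma^2)(\log n/\log(zT))^{1/j}$. So a sufficiently small $c$ ensures, for every $j$, that
\begin{equation}\label{eq:small}
H_j\le1/\varepsilon.
\end{equation}
In particular $\ell^*\ge1$ and $\varepsilon\le1/4$. It follows that
\begin{equation}\label{eq:tail}
n^3\sum_{i>k}(2\varepsilon)^{i-2}\le2n^3\varepsilon^{(k-1)/2}\le1.
\end{equation}

For $\ell\le\ell^*$, both $d^{1-\ell}$ and $d/n$ are at most $D^{1-\ell}$. Therefore Lemma~\ref{lem:load} gives
\begin{equation}\label{eq:l1}
\load(\cP)\le\beta mT\quad\Longrightarrow\quad\|\varphi_\ell[\cP]\|_1\le\beta\,QD^{-\ell}\qquad(\ell\le\ell^*).
\end{equation}
We may take $\beta=1$ for $\cF_t$. For $\cF_{t,M}$ we may take $\beta=\varepsilon^4$, because $\varepsilon^4\ge n^{-\gamma}$ and $mT\ge n$.

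The \emph{full $w$-kernel} of $\cP$ is $\sum_\ell w^\ell\varphi_\ell[\cP]$, and its \emph{short $w$-kernel} is the same sum over $\ell\le\ell^*$. The next lemma turns an $L^2$ bound into an $L^\infty$ bound.

\begin{lemma}\label{lem:boot}
Let $w\ge1$ and $H\ge2$. Let $K_t$ and $K_{t,M}$ be the $w$-kernels of $\cF_t$ and $\cF_{t,M}$, either all short or all full. If $\|K_t\|_2\le H$ and $\|K_{t,M}\|_2\le2\varepsilon$ for all $t$ and $M$, then $\|K_R\|_\infty\le w^2H^{2kR}$.
\end{lemma}
\begin{proof}
A path of $\cF_t$ is a concatenation of at most $k$ paths of $\cF_{t-1}$, or of more than $k$ paths held by one machine. The pieces of a short path are short. So in both cases we have, entrywise,
\[
K_t\le\sum_{i=1}^kK_{t-1}^i+\sum_M\sum_{i>k}K_{t,M}^i.
\]
Also $K_{t,M}\le K_{t-1}$. By \eqref{eq:cs} and \eqref{eq:tail},
\begin{align*}
\row(K_t)&\le\row(K_{t-1})\Big(\sum_{i=1}^kH^{i-1}+1\Big)\le\row(K_{t-1})H^k,\\
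\|K_t\|_\infty&\le\|K_{t-1}\|_\infty+\row(K_{t-1})^2H^k.
\end{align*}
Since $K_0\le w$, induction gives $\row(K_t)\le wH^{kt}$ and $\|K_t\|_\infty\le w^2H^{2kt}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:weight}}]
\emph{Short paths.} Let $z_i=D^{1-2^{-i}}$, so that $z_0=1$ and $z_{i+1}^2=Dz_i$. We prove by induction on $i<j$ that
\begin{equation}\label{eq:ind}
\|\varphi_\ell[\cF_R]\|_\infty\le H_i^2Q^{-4}z_i^{-\ell}\qquad(\ell\le\ell^*).
\end{equation}
For $i=0$ the right side is $1$. Assume \eqref{eq:ind} for some $i<j$, and let $\cP\subseteq\cF_R$ have load at most $\beta mT$. By \eqref{eq:l1},
\[
\|\varphi_\ell[\cP]\|_2^2\le\|\varphi_\ell[\cP]\|_\infty\|\varphi_\ell[\cP]\|_1\le\beta H_i^2Q^{-3}z_{i+1}^{-2\ell}.
\]
Since $\ell^*\le Q$, the short $z_{i+1}$-kernel of $\cP$ has $L^2$ norm at most $\sqrt\beta H_i$. This is $H_i$ for the sets $\cF_t$, and it is $\varepsilon^2H_i\le\varepsilon$ for the sets $\cF_{t,M}$. By Lemma~\ref{lem:boot}, the short $z_{i+1}$-kernel of $\cF_R$ is everywhere at most
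\[
z_{i+1}^2H_i^{2kR}\le Q^2H_{i+1}\le H_{i+1}^2Q^{-4}.
\]
This proves \eqref{eq:ind} for $i+1$.

Let $H=H_{j-1}$. The last step of the induction shows that the short $z_j$-kernels have $L^2$ norm at most $H$ for the sets $\cF_t$ and at most $\varepsilon$ for the sets $\cF_{t,M}$. As $z\le z_j$, the same holds for the short $z$-kernels.

\emph{Long paths.} Let $J_t=\sum_{\ell>\ell^*}z^\ell\varphi_\ell[\cF_t]$. We prove by induction on $t$ that $\|J_t\|_2\le\varepsilon^2H^{2kt}$. By \eqref{eq:small} this bound is at most $\varepsilon$. We have $J_0=0$. Assume the bound for $t-1$. Then the full $z$-kernels of $\cF_{t-1}$ and $\cF_{t,M}$ have $L^2$ norms at most $2H$ and $2\varepsilon$ respectively. We split the long paths of $\cF_t$ into three types and bound the $L^2$ norm of each contribution.
\begin{itemize}
\item Concatenations of more than $k$ paths on one machine contribute at most $n^3\sum_{i>k}(2\varepsilon)^i\le4\varepsilon^2$, by \eqref{eq:tail}.
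\item Concatenations of at most $k$ paths of $\cF_{t-1}$, at least one of which is long, contribute at most $k^2(2H)^k\|J_{t-1}\|_2$.
\item Concatenations of at most $k$ short paths of $\cF_{t-1}$ contribute at most $\varepsilon^2\sum_{i=1}^kH^i\le2\varepsilon^2H^k$. Here we pass to the weight $z_j$, using that $(z/z_j)^\ell\le D^{-\gamma2^{-j}\ell}\le\varepsilon^2$ for $\ell>\ell^*$.
\end{itemize}
Since $H\ge Q^2$ is large, the three bounds sum to at most $\varepsilon^2H^{2kt}$.

We can now apply Lemma~\ref{lem:boot} to the full $z$-kernels, with $2H$ in place of $H$. The full $z$-kernel of $\cF_R$ is everywhere at most
\[
z^2(2H)^{2kR}\le Q^2H_j^2\le\varepsilon^{-3}\le n^\gamma.
\]
Its value at $(u,v)$ is $n$ times the sum in the proposition.
\end{proof}

\subsection{From Weight to Correlation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
Write the estimator in multilinear form as $f=\sum_Hc_HA_H$. Below, $P$ ranges over the paths of $\cF_R$ from $u$ to $v$. Each $H$ is contained in such a path $P$, and the only subset $F\subseteq P$ with $\partial F=\{u,v\}$ is $P$ itself. So \eqref{eq:sub} gives
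\[
\E[fx_ux_v]=\sum_Pc_P\,\mu_0^{|P|}.
\]
Given $x$, let $p_e$ be the probability of the edge $e$, and expand $f$ in the orthogonal basis $\prod_{e\in H}(A_e-p_e)$. No monomial of $f$ strictly contains a path from $u$ to $v$, so the coefficient of $P$ in this basis is $c_P$. Since $p_e\le2d/n$ and $\E\prod_{e\in P}p_e=(d/n)^{|P|}$,
\[
\E f^2\ge\sum_Pc_P^2\,\E\prod_{e\in P}p_e(1-p_e)\ge\sum_Pc_P^2\Big(\frac dn\Big(1-\frac{2d}n\Big)\Big)^{|P|}.
\]
By the Cauchy--Schwarz inequality, $\Corr(f)^2\le\sum_P(z/n)^{|P|}$ with $z=\Lambda/(1-2d/n)$.

The hypothesis on $\theta$ says that $\Lambda\le d^{1-(1+\gamma)2^{-j}}$. The condition $R\ge1$ forces $2^j\le\log n$, and hence $(1-2d/n)^{-1}\le1+4n^{-\gamma}\le d^{\gamma2^{-j-1}}$. So Proposition~\ref{prop:weight} applies with $\gamma/2$ in place of $\gamma$, and $\log(zT)\le2\log(\Lambda T)$. It gives $\Corr(f)^2\le n^{\gamma/2-1}\le n^{-3/4}$.
\end{proof}

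Typical distances in the giant component of $G(n,d/n)$ are about $\log_dn$. The proposition also shows that path-based algorithms must trade stretch for rounds, much as the algorithm of \cite{BDGMN21} does.

\begin{corollary}\label{cor:paths}
Fix $d>1$, $j\ge1$, $a<2^j$ and $\delta_0<1$. There is $c>0$ such that the following holds for every path-based algorithm on $G(n,d/n)$ with local space $n^{\delta_0}$, total space $mT$, where $T\ge\log n$, and $1\le R\le c(\log n/\log T)^{1/j}$ rounds. For all $u\ne v$, the probability that $G$ contains a path of $\cF_R$ from $u$ to $v$ of length at most $a\log_dn$ is $n^{-\Omega(1)}$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:weight} with $\theta=0$, a small $\gamma$ and $z=d^{1-(1+\gamma)2^{-j}}$. The expected number of such paths is at most $(d/z)^{a\log_dn}n^{\gamma-1}=n^{a(1+\gamma)2^{-j}+\gamma-1}$.
\end{proof}

\subsection{A Matching Path-Based Algorithm}\label{sec:match}

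In the dense case the matrix $Z$ of \textsc{LayerProduct} is computed by a path-based algorithm. In the sparse case it also counts walks that visit a vertex of $W$ twice. We now show that the same layer sizes work with self-avoiding paths only.

\begin{proposition}\label{prop:match}
Assume the hypotheses of Theorem~\ref{thm:weak}, and also $2^j=O(\log d)$ and $d\le\sqrt n$. For all $u\ne v$ there is a path-based algorithm with local space $2$, total space $mT$ and $O(2^j(\log n/\log(dT))^{1/j}+\log\log n)$ rounds that has an estimator of $x_ux_v$ with correlation $\Omega(1)$.
\end{proposition}
\begin{proof}
Apply Section~\ref{sec:plan} with $D=d$. Let $U_0=\{u\}$, and for $t\ge1$ let $U_t$ be any set of $\lceil nd^{-h_t}\rceil$ vertices. These sets may overlap. For an interval $I$, let $\cP_I$ be the set of paths $(v_t)_{t\in I}$ with $v_t\in U_t$ for all $t$.

The algorithm builds the sets $\cP_I$ for $I\in\mathcal I$. It then builds $\cP_{[0,L]}$ from left to right, as in Lemma~\ref{lem:plan}(ii). Each stage is one round, in which machine $(u',w,v')$ receives the known paths from $u'$ to $w$ and from $w$ to $v'$. The single edges have load at most $2m$, and the paths that start at $u$ have load at most $n$. Each $\cP_I$ with $I\in\mathcal I$ has load at most $(d/n)^{|I|}\prod_{t\in I}|U_t|\le2nd^g$. So the bounds on space and rounds follow from Lemma~\ref{lem:param}.

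Let $\cP$ be the set of paths in $\cP_{[0,L]}$ that end at $v$. Every $U_t$ with $t\ge1$ has at least $n^{9/10}$ vertices, so $|\cP|=(1-o(1))\prod_{0<t<L}|U_t|$. Define
\[
f=\sum_{P\in\cP}\chi_P,\qquad\chi_P=\prod_{e\in P}(A_e-d/n).
\]
Then $\E[fx_ux_v]=|\cP|\mu_0^L$. Suppose that $P$ and $P'$ share $k(P,P')$ edges. Their symmetric difference has even degrees, and their shared edges form a forest. Averaging over the edges and then over the labels therefore gives
\[
\E[\chi_P\chi_{P'}]=\mu_0^{2L-2k(P,P')}\Big(\frac dn\Big(1-\frac dn\Big)\Big)^{k(P,P')}\le\mu_0^{2L}(n/\Lambda)^{k(P,P')}.
\]
It remains to show, for each fixed $P$, that the average of $(n/\Lambda)^{k(P,P')}$ over $P'\in\cP$ is $O(1)$. Up to a factor $1+o(1)$, we may draw the inner vertices of $P'$ independently from the sets $U_t$ and count only self-avoiding outcomes.

Let $\omega=d^{1-\alpha}/\Lambda\le d^{-\gamma\alpha}$. Then $\omega\le1-\Omega(1)$, and $\omega^L\le1/n$ by Lemma~\ref{lem:param}. The outcome $P'=P$ contributes at most $n\omega^L\le1$, by Lemma~\ref{lem:sums}. Otherwise the shared edges form maximal runs along $P'$. These runs occupy disjoint sets of positions, and none contains both $u$ and $v$. For each run we multiply its weight by the probability that its vertices take the prescribed values, and we use Lemma~\ref{lem:sums}.
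\begin{itemize}
\item A run of $i\ge0$ edges that starts at $u$ coincides with the start of $P$. It gives the factor $\prod_{t=1}^in/(\Lambda|U_t|)\le\omega^i$. The same bound holds for the run that ends at $v$.
\item Any other run of $i$ edges has at most $2L^2$ placements in $P'$ and $P$, and it prescribes $i+1$ vertices. Each placement gives a factor of at most $n^{-1}\Lambda^{-i}d^{(1-\alpha)i+\eta}\le n^{-9/10}\omega^i$.
\end{itemize}
Summing over all choices of runs bounds this part of the average by
\[
\frac1{(1-\omega)^2}\sum_{c\ge0}\Big(\frac{2L^2n^{-9/10}}{1-\omega}\Big)^c=O(1).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:tight}}]
For (i), choose $\gamma\le1-\delta$ so small that $d\ge1+\gamma$, $d\theta^{2^j}\ge d^\gamma$ and $d\theta^{2^{j+1}}\le d^{-\gamma}$. Then apply Theorem~\ref{thm:lower} and Proposition~\ref{prop:match}. The term $\log\log n$ is negligible for $T\le e^{\sqrt{\log n}}$.

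For (ii), the upper bound is Proposition~\ref{prop:match} with the value of $j$ from Section~\ref{sec:exact}. For the lower bound, note that $\theta<1$ is a constant and $d=\Theta(\log n)$. So the hypothesis of Theorem~\ref{thm:lower} holds for some $j=\log_2\log\log n+O(1)$. In both bounds $j=(1+o(1))\log_2\log\log n$, and the factors $2^j$ and $\log\log n$ are $(\log n)^{o(1/j)}$.
\end{proof}

\end{document}
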